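\documentclass[twoside,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[CMC sweepouts of almost-Fuchsian manifolds]{Constant mean curvature sweepouts\\ of almost-Fuchsian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Thurston conjectured that every almost-Fuchsian manifold is foliated by closed surfaces of constant mean curvature. We prove that every such manifold is swept out, from one end to the other, by a continuous family of closed immersed surfaces of constant mean curvature. The family is a foliation near the ends and in a neighbourhood of the minimal surface of universal width. This width comes from a second result: closed minimal surfaces in hyperbolic three-manifolds are strictly stable as long as their principal curvatures do not exceed $2/\sqrt3$. We do not prove that the family is a foliation everywhere.
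\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with closed surfaces of constant mean curvature (CMC) $H\in(-1,1)$ in hyperbolic three-manifolds. Write the principal curvatures as $H\pm k\sqrt{1-H^2}$ and multiply the induced metric by $1-H^2$. If such surfaces move in a family with $H=\tanh t$, then the Gaussian curvature $K$, the function $k$ and the normal speed $\varphi$ satisfy
\begin{equation}\label{system}
\begin{cases}
K=-(1+k^2),\\
\Delta\log k=2K & \text{where } k>0,\\
\Delta\varphi-2(1-k^2)\varphi+2=0.
\end{cases}
\end{equation}
The last equation obeys the usual maximum principle as long as $k<1$. Our problem is to continue the family when this inequality is lost.

The motivation comes from quasi-Fuchsian manifolds. Following the work of Uhlenbeck \cite{Uh}, such a manifold is called \emph{almost-Fuchsian} if it contains a closed incompressible minimal surface with principal curvatures in $(-1,1)$. A conjecture attributed to Thurston asserts that every almost-Fuchsian manifold is foliated by closed CMC surfaces; see \cite{CMS,HLZ}. For general quasi-Fuchsian manifolds the corresponding statement is false \cite{HW}.

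Mazzeo and Pacard \cite{MP} constructed CMC foliations of the two ends, and Quinn \cite{Qu} gave another construction. Choudhury, Mazzoli and Seppi \cite{CMS} proved the conjecture near the Fuchsian locus, and Huang, Lin and Zhang \cite{HLZ} proved it in a universal $\mathrm C^4$-neighbourhood of that locus. Without smallness assumptions, Coskunuzer \cite{Co} studied the existence of a closed surface for each value of $H$ by minimization. Guaraco, Lima and Vargas Pallete \cite{GLP} found foliations whose leaves are minimal or have nowhere vanishing mean curvature. A proof of the conjecture was announced in \cite{Wa}; the later papers \cite{CMS,HLZ} treat it as open, and so do we.

Existence for each $H$ does not show that the surfaces fill the manifold, because minimizers may jump as $H$ varies. To our knowledge, even the following consequences of the conjecture were open for a general almost-Fuchsian manifold. Does every point lie on a closed CMC surface homotopic to the minimal one? Do the foliations of the two ends belong to one continuous family of CMC surfaces? We answer both questions affirmatively, with no restriction on the principal curvatures in $(-1,1)$, on the genus, or on the injectivity radius. We also show that the family foliates a neighbourhood of the minimal surface whose width is the same for all almost-Fuchsian manifolds.

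These results fall short of Thurston's conjecture. Between the central region and the ends, we do not prove that the surfaces are embedded or pairwise disjoint.

The proof has two parts. The first is a compactness theorem for CMC surfaces bounding an immersed region. It requires neither stability nor a curvature bound, and it leads to a parity argument of the kind used by Tomi and Tromba \cite{TT} and White \cite{Wh}. Degenerate solutions are crossed by the analytic continuation method of Dancer \cite{Da} and Buffoni and Toland \cite{BT}. The second part is the construction of a positive strict supersolution of the Jacobi equation in the range $k^2\leq4/3$. It rests on a gradient estimate for \eqref{system} of the type introduced by Modica \cite{Mo}.

\section{The geometric setting and main results}
Throughout, $S$ is a closed connected orientable surface of genus at least $2$. For an immersion with unit normal $N$ we write $I$ for the induced metric, $A=\nabla N$ for the shape operator and $H=\frac12\tr A$. A CMC immersion in a hyperbolic three-manifold is \emph{nondegenerate} if its Jacobi operator
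\[
-\Delta_I+2-|A|^2
\]
is invertible. It is \emph{strictly stable} if the first eigenvalue $\lambda_1$ of this operator is positive.

Let $M\cong S\times\R$ be almost-Fuchsian, and let $\Sigma$ be its minimal surface, with principal curvatures $\pm\lambda$, $0\leq\lambda<1$. We need two known facts.

First, the normal exponential map of $\Sigma$ is a diffeomorphism $\Sigma\times\R\to M$ \cite{Uh}. Let $r$ be the signed distance from $\Sigma$. The words ``above'', ``below'' and ``upward'' refer to the ends $r\to\pm\infty$. The level sets of $r$ have principal curvatures $(\tanh r\pm\lambda)/(1\pm\lambda\tanh r)\in(-1,1)$, and mean curvature
\begin{equation}\label{equid}
H_r=\frac{(1-\lambda^2)\tanh r}{1-\lambda^2\tanh^2r}.
\end{equation}
Thus $H_r$ has the sign of $r$, $|H_r|\leq|\tanh r|$, and $\nabla\partial_r$ has operator norm at most $1$.

Second, there is $h_*\in(0,1)$, depending on $M$, and a diffeomorphism of $S\times[h_*,1)$ onto a closed neighbourhood of the upper end, such that the image $L_h$ of $S\times\{h\}$ has constant mean curvature $h$ for the upward normal. The lower end is foliated in the same way by surfaces $L_h$, $h\in(-1,-h_*]$. See \cite{MP,Qu}, and \cite[Theorem 3.1]{CMS} for this formulation.

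We use the following version of Alexandrov's notion of embeddedness.

\begin{defi}\label{alex}
Let $U=S\times(-\infty,0]$. An immersion $u:S\to M$ with unit normal $N$ is \emph{Alexandrov embedded from below} if there are a local diffeomorphism $F:U\to M$ and a number $R>0$ such that
\begin{itemize}
\item $F(\cdot,0)=u$, and $N$ is the outward normal;
\item $F$ maps $F^{-1}(\{r<-R\})$ diffeomorphically onto $\{r<-R\}$;
\item $F^{-1}(\{r\geq-R\})$ is compact.
\end{itemize}
Reversing the signs of $r$ and $N$ defines Alexandrov embeddedness \emph{from above}.
\end{defi}

The map $F$ is proper. Hence the number of preimages of a point is locally constant on $M\setminus u(S)$; it equals $1$ near the lower end and $0$ near the upper end. Moreover $F$ is surjective on fundamental groups. Since surface groups are Hopfian, $u$ is a homotopy equivalence.

Our main result is the following.

\begin{thmA}
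There is a universal constant $H_0\in(0,1)$ with the following property. For every almost-Fuchsian manifold $M$ there is a family of immersions $u_s:S\to M$, $s\in\R$, continuous in the $\mathrm C^\infty$ topology, such that $u_s$ has constant mean curvature $H(s)\in(-1,1)$ and:
\begin{itemize}
\item[i)] every point of $M$ belongs to $u_s(S)$ for some $s$;
\item[ii)] $u_0$ parametrizes $\Sigma$, $H(s)$ has the sign of $s$, and $u_s$ is Alexandrov embedded, from below if $s\geq0$ and from above if $s\leq0$;
\item[iii)] for $|s|$ large, $u_s$ parametrizes $L_{H(s)}$, and $H(s)\to\pm1$ as $s\to\pm\infty$;
\item[iv)] for $|s|\leq H_0$ one has $H(s)=s$, and the surfaces $u_s(S)$ are strictly stable graphs over $\Sigma$ which smoothly foliate a region containing $\{|\tanh r|\leq H_0\}$;
\item[v)] $u_s$ is degenerate for at most finitely many $s$, and $H(s)$ is strictly monotone on each complementary interval. If no $u_s$ is degenerate, the surfaces smoothly foliate $M$.
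\end{itemize}
\end{thmA}

The uniformity in iv) is a consequence of the next theorem, which holds in any hyperbolic three-manifold.

\begin{thmB}
Let $S$ be immersed in an oriented hyperbolic three-manifold with constant mean curvature $H\in(-1,1)$ and principal curvatures $H\pm\mu$. If
\[
\mu^2\leq\tfrac43\,(1-H^2)\qquad\text{on } S,
\]
then the immersion is strictly stable, and $\lambda_1\geq(1-H^2)/550$.
\end{thmB}

\begin{rmk}
The potential of the Jacobi operator is $2(1-H^2-\mu^2)$. Its sign gives stability only when $\mu^2\leq1-H^2$, and its minimum gives no uniform positive bound for $\lambda_1$ in that range. We do not claim that the constant $4/3$ is optimal.
\end{rmk}

For minimal surfaces we obtain a curvature gap.

\begin{corC}
Let $S$ be minimally immersed in an oriented hyperbolic three-manifold. If the immersion is unstable, or has a nontrivial Jacobi field, then at some point it has a principal curvature larger than $2/\sqrt3$.
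\end{corC}

\begin{rmk}
Breslin \cite{Br} and Huang and Lowe \cite{HL} obtained a gap above $1$ for minimal fibres, which depends on the genus and on a lower bound for the injectivity radius. The gap in Corollary C depends on neither. Unlike their results, it says nothing about strictly stable surfaces.
\end{rmk}

\section{Barriers and compactness}\label{seccomp}
Let $\cM$ be the space of CMC immersions $S\to M$ with $0\leq H<1$ that are Alexandrov embedded from below. We take them modulo diffeomorphisms of $S$, with the topology of smooth convergence. In this section we determine $\cM$ for $H=0$ and for $H$ close to $1$, and we prove that $H:\cM\to[0,1)$ is proper.

\begin{lem}\label{barrier}
Let $h\in[h_*,1)$.
\begin{itemize}
\item[i)] A closed immersed surface with $|H|\leq h$ lies in the compact region between $L_{-h}$ and $L_h$.
\item[ii)] If $h$ is close enough to $1$, then $L_h$ is the only element of $\cM$ with $H=h$.
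\end{itemize}
\end{lem}

\begin{proof}
If a closed surface has a point above $L_h$, it touches from below some $L_{h'}$ with $h'>h$. Comparing second fundamental forms at the contact point gives $|H|\geq h'$. The lower end is treated in the same way, and i) follows.

To prove ii), fix $\rho>0$ with $L_{h_*}\subset\{r<\rho\}$, and let $h>\max\{h_*,\tanh\rho\}$. Take $u\in\cM$ with $H=h$, and $F$ as in Definition \ref{alex}.

We use a sliding argument. Let $\Omega_\tau$, $\tau_0\leq\tau\leq\tau_1$, be the increasing regions below the leaves of a smooth foliation by closed surfaces of mean curvature less than $h$. Suppose that $F$ has a continuous section $\overline\Omega_{\tau_0}\to\inn U$. We claim that it extends to a section $\overline\Omega_{\tau_1}\to\inn U$. The set of $\tau$ for which it extends to $\overline\Omega_\tau$ is open, as one sees by lifting the lines of a transverse flow. At a limit value $\tau$ the section extends continuously to a map $\overline\Omega_\tau\to U$, because $U$ is metrically complete for the pulled-back metric. If its image met $\partial U$, the leaf $\partial\Omega_\tau$ would touch $\partial U$ from inside and would have mean curvature at least $h$ there. This proves the claim.

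Start from the section over the lower end and slide along the level sets of $r$ up to $r=\rho$, which is allowed by \eqref{equid}. Restrict to the region below $L_{h_*}$, and slide again along $L_{h'}$, $h_*\leq h'<h$. We obtain a section $\sigma:\Omega\to\inn U$, where $\Omega$ is the open region below $L_h$.

By i), the region above $L_h$ misses $u(S)$, so its points have no preimage. Since $F$ is open on $\inn U$, we get $F(\inn U)\subset\Omega$. The set $\sigma(\Omega)$ is open in $\inn U$. It is also closed there, being the fixed point set of $\sigma\circ F$. Thus $F:\inn U\to\Omega$ is a diffeomorphism and $u(S)\subset L_h$. The covering $u:S\to L_h$ is a homotopy equivalence, hence a diffeomorphism.
\end{proof}

\begin{pro}\label{compact}
For every $h<1$ the set $\cM\cap\{H\leq h\}$ is compact. Its only element with $H=0$ is $\Sigma$.
\end{pro}

\begin{proof}
We may assume $h\geq h_*$. Let $u_n\in\cM$ have mean curvatures $H_n\leq h$ with $H_n\to H$, and let $F_n$ be the corresponding maps.

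\emph{Step 1: a branched limit.} By the Gauss equation the induced metric $I_n$ has curvature at most $-(1-h^2)$. If $\gamma_n$ is the hyperbolic metric conformal to $I_n$, the Ahlfors--Schwarz lemma \cite{Ah} gives
\begin{equation}\label{schwarz}
(1-h^2)I_n\leq\gamma_n.
\end{equation}
The maps $u_n$ are injective on fundamental groups and, by Lemma \ref{barrier}, take values in a fixed compact set. Hence \eqref{schwarz} bounds the systole of $\gamma_n$ from below. By Mumford's compactness theorem \cite{Mu}, after reparametrizing and passing to a subsequence, $\gamma_n$ converges smoothly to a hyperbolic metric.

For a suitably oriented $\gamma_n$-orthonormal frame, the tension field of $u_n$ equals $-2H_n\,du_n(e_1)\times du_n(e_2)$. The gradients are bounded by \eqref{schwarz}. By elliptic regularity a subsequence converges smoothly to a weakly conformal solution $u$ of the limit system. It is a homotopy equivalence, hence nonconstant. By the Hartman--Wintner theorem \cite{HaW,GOR}, $u$ is a branched immersion. That is, in a conformal coordinate centred at any point $p$,
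\begin{equation}\label{branch}
u(z)=u(p)+\operatorname{Re}(cz^m)+O(|z|^{m+1}),
\end{equation}
where $m\geq1$ and $c$ is a nonzero isotropic vector. Since $u$ is smooth, this expansion can be differentiated.

\emph{Step 2: the case $H=0$.} Suppose that $r\circ u$ has a positive maximum. By \eqref{equid}, for $C$ large the Hessian of $e^{Cr}$ has positive trace on every $2$-plane near the corresponding level set. Then $e^{Cr}\circ u$ is subharmonic near its maximum point, strictly so away from the branch points. This is impossible. A negative minimum is excluded likewise, so $u(S)\subset\Sigma$.

Thus $u:S\to\Sigma$ is a branched covering and a homotopy equivalence, hence a diffeomorphism. For large $n$ the surface $u_n(S)$ is a graph over $\Sigma$. Counting preimages under $F_n$ shows that its normal is the upward one. Therefore $u_n\to\Sigma$ in $\cM$. Applied to a constant sequence, this proves the second assertion. From now on $H>0$.

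\emph{Step 3: local structure of $F_n$.} Fix $a\in u(S)$. By \eqref{branch}, $u^{-1}(a)$ is a finite set $\{p_1,\dots,p_l\}$. Each $p_j$ has a multiplicity $m_j\geq1$ and a limiting tangent plane. Choose a local Killing field transverse at $a$ to all these planes, and coordinates $(x,\zeta)\in\R^2\times\R$, centred at $a$, in which this field is $\partial_\zeta$. The coefficients of the metric do not depend on $\zeta$.

Choose $\delta>0$ small, and then a much smaller closed disc $D\subset\R^2$ centred at $0$. The part of $u$ in the box $D\times[-\delta,\delta]$ consists of $l$ sheets, which miss the two faces $D\times\{\pm\delta\}$. Away from $p_j$, the $j$-th sheet is the graph of a function $f_j$ on the connected $m_j$-fold covering of $D\setminus\{0\}$. By \eqref{branch}, as $x\to0$,
\begin{equation}\label{graphs}
f_j=O(|x|),\qquad \nabla f_j\ \text{has a limit},\qquad |x|\,|\nabla^2f_j|\to0.
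\end{equation}

Put $D_\varepsilon=D\cap\{|x|\geq\varepsilon\}$. For fixed small $\varepsilon$ and large $n$, the map $u_n$ misses the faces, and its part in $D_\varepsilon\times[-\delta,\delta]$ consists of $l$ multigraphs converging to those of $u$. From a point of the $j$-th multigraph, follow the lift of the $\zeta$-line into $U$, until it first meets $\partial U$ or the preimage of a face. All these intersections are transverse, and the construction can be reversed. It therefore defines an isomorphism of coverings of $D_\varepsilon$, from the $j$-th multigraph onto one of the following:
\begin{itemize}
\item[(a)] a component of $F_n^{-1}(D_\varepsilon\times\{\pm\delta\})$;
\item[(b)] another multigraph, whose outward normal points to the opposite side.
\end{itemize}
Which case occurs can be read on $\partial D$, so it does not depend on $\varepsilon$. Since $u_n$ misses the faces, $F_n$ is a covering over each whole face, and this covering is trivial. Hence in case (a) we have $m_j=1$.

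\emph{Step 4: case} (b) \emph{does not occur for large $n$.} Otherwise we may assume that it occurs for all $n$, with the same two sheets and the same identification of their coverings. Let $n\to\infty$ and then $\varepsilon\to0$. We obtain two functions $f^-\leq f^+$ on one finite covering of $D\setminus\{0\}$, both satisfying \eqref{graphs}. The outward normal points to the side of increasing $\zeta$ on the graph of $f^+$, and to the other side on that of $f^-$.

For the normal pointing to the side of increasing $\zeta$, the mean curvature of a graph has the form
\[
-a^{\alpha\beta}(x,\nabla f)f_{\alpha\beta}-b(x,\nabla f),
\]
with smooth coefficients and $(a^{\alpha\beta})$ positive definite. It equals $H$ for $f^+$ and $-H$ for $f^-$. So $d=f^+-f^-\geq0$ satisfies
\begin{equation}\label{diff}
\mathcal Ld:=a^{\alpha\beta}(x,\nabla f^+)\,d_{\alpha\beta}+b^\alpha d_\alpha=-2H<0,
\end{equation}
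where $|b^\alpha|\leq C(1+|\nabla^2f^-|)=o(1/|x|)$. In particular $d$ has no interior zero.

After a linear change of $x$, we may assume that $a^{\alpha\beta}(x,\nabla f^+)\to\delta^{\alpha\beta}$ as $x\to0$. Then
\[
\mathcal L|x|^{1/2}=\left(\tfrac14+o(1)\right)|x|^{-3/2}>0\qquad\text{for }0<|x|\leq\rho_0,
\]
if $\rho_0$ is small. Choose $\eta>0$ with $d\geq\eta|x|^{1/2}$ where $|x|=\rho_0$. The function $d-\eta|x|^{1/2}$ tends to $0$ at the puncture, and by \eqref{diff} it has no interior minimum. It is therefore nonnegative. This contradicts $d=O(|x|)$.

\emph{Step 5: conclusion.} Steps 3 and 4 show that $u$ is an immersion. We may now repeat Step 3 over the whole disc $D$. For large $n$, the component of $F_n^{-1}(D\times[-\delta,\delta])$ adjacent to any sheet is mapped diffeomorphically onto the slab between that sheet and a face.

It follows that, in the pulled-back metrics, $\partial U$ has a normal collar of width independent of $n$. Indeed, the second fundamental forms are bounded. So, if there were no such collar, there would be geodesic segments in $U$ of length tending to $0$ and orthogonal to $\partial U$ at both ends. Along a subsequence their images converge to a point $a$, and they eventually lie in one of the slabs above. Both ends then lie on the same sheet. This is impossible, because the sheets converge smoothly and so their short chords are almost tangent.

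For large $n$, the immersion $u$ is a small normal graph over $u_n$, up to reparametrization. Extend $F_n$ slightly beyond $\partial U$ by the normal exponential map, and move the boundary to this graph within the collar. This shows that $u$ is Alexandrov embedded from below. Hence $u\in\cM$ and $u_n\to u$.
\end{proof}

\section{Construction of a supersolution}\label{secsup}
Consider a CMC immersion of $S$ in an oriented hyperbolic three-manifold, with $|H|<1$ and principal curvatures $H\pm\mu$, $\mu\geq0$. Set
\[
g=(1-H^2)I,\qquad k=\frac{\mu}{\sqrt{1-H^2}},\qquad y=k^2.
\]
In this section all derivatives and norms refer to $g$. The Jacobi operator equals $(1-H^2)J$, where
\[
J=-\Delta+2(1-y).
\]
The Gauss equation reads $K=-(1+y)$. By the Codazzi equation, if $g=e^{2v}|dz|^2$ locally, then $k=|q|e^{-2v}$ with $q$ holomorphic. So, where $k>0$, the function $w=\log k$ satisfies
\begin{equation}\label{logk}
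\Delta w=-2(1+y).
\end{equation}
The function $|\nabla k|^2$ extends smoothly across the zeros of $k$, since
\begin{equation}\label{gradk}
|\nabla k|^2=e^{-6v}\,|q_z-4v_zq|^2.
\end{equation}

We begin with the gradient estimate.

\begin{lem}\label{modica}
Let $G(y)=\frac72y+\frac{11}8y^2$. Then
\[
|\nabla k|^2+G(y)\leq G\Bigl(\max_Sy\Bigr)\qquad\text{on } S.
\]
\end{lem}

\begin{proof}
Fix $\varepsilon>0$, and put $G_\varepsilon(y)=G(y)+\varepsilon y$ and $Z=|\nabla k|^2+G_\varepsilon(y)$. Let $p$ be a maximum point of $Z$. It suffices to show that $|\nabla k|^2(p)=0$ and then let $\varepsilon\to0$. Suppose that $|\nabla k|^2(p)>0$.

Assume first that $k(p)=0$. Since $K(p)=-1$, we can choose a conformal coordinate centred at $p$ such that $v=\frac14|z|^2+O(|z|^3)$. Write $q=\alpha z+\beta z^2+\gamma z^3+\cdots$, where $\alpha\neq0$. Then
\[
q_z-4v_zq=\alpha+2\beta z+3\gamma z^2-\alpha|z|^2+O(|z|^3).
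\]
By \eqref{gradk}, the coefficient of $z\bar z$ in the Taylor expansion of $Z$ is
\[
4|\beta|^2+\left(-2-\tfrac32+\tfrac72+\varepsilon\right)|\alpha|^2>0.
\]
Thus $\Delta Z(p)>0$, a contradiction.

Assume now that $k(p)>0$. Put $X=|\nabla w|^2$, so that $|\nabla k|^2=yX$, and define
\[
P(w)=\frac{Z(p)-G_\varepsilon(y)}{y},\qquad y=e^{2w}.
\]
Near $p$ we have $X\leq P(w)$, with equality at $p$, where $X>0$. Set $b=1+y$ and $E=G_\varepsilon'(y)=\frac72+\frac{11}4y+\varepsilon$. Differentiating $P$ with respect to $w$ gives
\begin{equation}\label{Pder}
P'=-2(E+P),\qquad P''=4(E+P)-11y.
\end{equation}
At $p$ take an orthonormal frame with $e_1=\nabla w/|\nabla w|$. The relation $\nabla X=P'\nabla w$ and \eqref{logk} give
\[
w_{11}=\tfrac12P',\qquad w_{12}=0,\qquad w_{22}=-2b-\tfrac12P'.
\]
Since $\nabla\Delta w=-4y\nabla w$ and $K=-b$, Bochner's formula yields, at $p$,
\[
\Delta X=2|\Hess w|^2-(2+10y)X=(P')^2+4bP'+8b^2-(2+10y)P.
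\]
Also $\Delta(P(w))=PP''-2bP'$ at $p$. Using \eqref{Pder} we find
\begin{align*}
\Delta\bigl(X-P(w)\bigr)&=(P')^2+6bP'+8b^2-(2+10y)P-PP''\\
&=4(E-b)(E-2b)+P\,(4E-14-11y)\\
&=4(E-b)(E-2b)+4\varepsilon P.
\end{align*}
This is positive because $E>2b$. But $X-P(w)$ has a local maximum at $p$, again a contradiction.
\end{proof}

\begin{pro}\label{super}
Assume that $y\leq4/3$ on $S$, and let
\[
\psi=2000+140y-10y^2+y^3.
\]
Then $2000\leq\psi\leq2200$ and $J\psi\geq4$ on $S$.
\end{pro}

\begin{proof}
The bounds on $\psi$ are immediate. From \eqref{logk},
\[
\Delta y=4|\nabla k|^2-4y(1+y),\qquad|\nabla y|^2=4y|\nabla k|^2.
\]
These identities hold on all of $S$: by continuity if the zeros of $k$ are isolated, and trivially if $k\equiv0$. Hence, with primes now denoting derivatives in $y$,
\[
J\psi=-4|\nabla k|^2(y\psi')'+4y(1+y)\psi'+2(1-y)\psi.
\]
Here $(y\psi')'=140-40y+9y^2>0$. Since $G(4/3)=64/9$, Lemma \ref{modica} gives
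\[
4|\nabla k|^2\leq\tfrac{256}9-14y-\tfrac{11}2y^2.
\]
The three terms of $J\psi$ therefore satisfy
\begin{align*}
-4|\nabla k|^2(y\psi')'&\geq-\tfrac{35840}9+\tfrac{27880}9y-46y^2-94y^3+\tfrac{99}2y^4,\\
4y(1+y)\psi'&=560y+480y^2-68y^3+12y^4,\\
2(1-y)\psi&=4000-3720y-300y^2+22y^3-2y^4.
\end{align*}
Adding them, we obtain
\begin{align*}
J\psi&\geq\tfrac{160}9-\tfrac{560}9y+134y^2-140y^3+\tfrac{119}2y^4\\
&=\tfrac72(4y^2-5y+1)^2+\tfrac72y^4+\left(\tfrac{37}2y^2-\tfrac{245}9y+\tfrac{257}{18}\right).
\end{align*}
The minimum of the last quadratic polynomial is $\frac{257}{18}-\frac1{74}\left(\frac{245}9\right)^2>4$.
\end{proof}

\begin{rmk}\label{mp}
Integrate the inequality $J\psi\geq\psi/550$ against a positive first eigenfunction of $J$. This shows that the first eigenvalue of $J$ is at least $1/550$ when $y\leq4/3$. In particular $J$ is invertible, and $Jf\geq0$ implies $f\geq0$.
\end{rmk}

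\section{Construction of the central foliation}\label{secfol}
We return to the almost-Fuchsian manifold $M$. The supersolution bounds the speed of the CMC deformation of $\Sigma$, even after $k$ has crossed the value $1$.

\begin{pro}\label{central}
There is a universal constant $t_0>0$ such that $M$ contains a smooth family of strictly stable graphs $\Sigma_t=\{r=\rho_t\}$ over $\Sigma$, $|t|\leq t_0$, with mean curvature $\tanh t$, $\rho_0=0$ and $\partial_t\rho_t\geq1$.
\end{pro}

\begin{proof}
The surface $\Sigma$ is nondegenerate. By the implicit function theorem it belongs to a unique smooth family $\Sigma_t$ with $H=\tanh t$. By symmetry we consider $t\geq0$. Let $[0,T)$ be the largest subinterval of $[0,1)$ on which the family can be continued as a family of immersions with $y<4/3$.

Parametrize the family so that its velocity is normal, say $\varphi N$. The usual variation formulas are
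\begin{equation}\label{variation}
\partial_tA=-\Hess_I\varphi+\varphi\,(\mathrm{Id}-A^2),\qquad\nabla_tN=-\nabla^I\varphi.
\end{equation}
The trace of the first one gives $J\varphi=2$. Since $J1\leq2\leq J(\psi/2)$, Proposition \ref{super} and Remark \ref{mp} imply
\[
1\leq\varphi\leq1100.
\]

On the universal cover of $(S,g)$ we have $-7/3\leq K\leq-1$, so the injectivity radius is infinite. By Lemma \ref{modica}, $|\nabla y|$ is bounded by a universal constant. We can thus apply the interior Schauder estimates \cite{GT} to $J\varphi=2$ in harmonic coordinates of universal size \cite{JK}. They bound $|\nabla\varphi|_g$ and $|\Hess\varphi|_g$ by a universal constant.

Let $\Theta=\langle N,\partial_r\rangle$, and recall that $y=(\frac12\tr A^2-H^2)/(1-H^2)$. By \eqref{variation} and the bound on $\nabla\partial_r$, there is a universal $C\geq1$ such that
\[
|\partial_ty|\leq C,\qquad|\partial_t\Theta|\leq C\qquad\text{for }0\leq t<T.
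\]
Set $t_0=1/(4C)$. At $t=0$ we have $y<1$ and $\Theta=1$. Hence $y\leq5/4$ and $\Theta\geq3/4$ whenever $t<T$ and $t\leq t_0$. For such $t$, the projection of $\Sigma_t$ to $\Sigma$ is a covering homotopic to the identity. So $\Sigma_t$ is a graph $\{r=\rho_t\}$, and $\partial_t\rho_t=\varphi/\Theta\geq1$.

It remains to prove that $T>t_0$. Suppose that $T\leq t_0$. The graphs $\Sigma_t$ belong to $\cM$, so by Proposition \ref{compact} they converge along a sequence $t\to T$. The limit has $y\leq5/4$ and is nondegenerate by Remark \ref{mp}. The implicit function theorem then continues the family beyond $T$ with $y<4/3$, a contradiction. Strict stability follows from Remark \ref{mp}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
Set $H_0=\tanh t_0$. Fix $h_1\in(H_0,1)$, with $h_1>h_*$, so close to $1$ that Lemma \ref{barrier} ii) applies to it. Let $\cR\subset\cM$ be the set of nondegenerate elements. Near a point of $\cR$ the space $\cM$ is an arc parametrized by $H$. The surfaces $\Sigma_t$, $0\leq t\leq t_0$, belong to $\cR$. So do the leaves $L_h$, $h>h_*$: their normal speed is a positive strict supersolution of the Jacobi equation.

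Let $\cG$ be the closure of $\cR$ in $\cM$, and let $\cG_1=\cG\cap\{H\leq h_1\}$. By Proposition \ref{compact}, $\cG_1$ is compact. By Proposition \ref{analytic} of the Appendix, each point of $\cG_1$ with $0<H<h_1$ has a neighbourhood made of an even number of arcs issuing from it. Apart from that point, these arcs lie in $\cR$. By Proposition \ref{compact} and Lemma \ref{barrier}, the only other points of $\cG_1$ are $\Sigma$ and $L_{h_1}$, and exactly one arc issues from each of them.

Thus $\cG_1$ is a finite graph, containing finitely many degenerate points, with exactly two vertices of odd valence. Every component of a finite graph has an even number of such vertices. Hence $\Sigma$ and $L_{h_1}$ are joined by a simple arc in $\cG_1$. Since $\cM$ does not branch at points of $\cR$, this arc begins with the whole family $\Sigma_t$, $0\leq t\leq t_0$. Prolong it by the leaves $L_h$, $h_1\leq h<1$, and parametrize the resulting path by $s\in[0,\infty)$, with $s=H$ on the initial part.

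The same construction with $r$ and $N$ reversed gives a path for $s\leq0$. Writing nearby surfaces as normal graphs, we lift the two paths to a continuous family of immersions $u_s$, $s\in\R$. Properties ii), iii) and iv), and the first assertion of v), hold by construction and by Proposition \ref{central}.

To prove i), suppose that $a\in M$ lies on no $u_s(S)$. Then the mod $2$ intersection number of $u_s$ with the upward $r$-ray issuing from $a$ is independent of $s$. By iii), it equals $1$ for $s\to+\infty$ and $0$ for $s\to-\infty$, a contradiction.

Finally, assume that no $u_s$ is degenerate. Then $t=\operatorname{artanh}H$ is a smooth global parameter for the family. The first eigenvalue of the Jacobi operator is continuous, never zero, and positive at $\Sigma$, so it is always positive. Therefore $J\varphi=2$ gives $\varphi>0$. The family then defines a proper local diffeomorphism $S\times\R\to M$ which is a homotopy equivalence, and hence a diffeomorphism.
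\end{proof}

\begin{proof}[Proof of Theorem B]
The hypothesis says that $y\leq4/3$. The Jacobi operator is $(1-H^2)J$, so the conclusion follows from Proposition \ref{super} and Remark \ref{mp}.
\end{proof}

\begin{proof}[Proof of Corollary C]
In both cases $\lambda_1\leq0$. By Theorem B with $H=0$, we have $\mu^2>4/3$ at some point.
\end{proof}

\section{Appendix}
We prove the local description of $\cG$ used above. The argument is that of analytic bifurcation theory \cite{Da,BT}, applied to immersions modulo reparametrization.

We use three classical facts on germs of real analytic sets; see \cite[Chapter V]{Na} and \cite[Chapter 7]{BT}. A germ is a finite union of irreducible germs. A proper analytic subgerm of an irreducible germ has smaller dimension. By Puiseux's theorem, an irreducible germ of dimension one consists of exactly two half-branches.

\begin{pro}\label{analytic}
Every $u\in\cG$ with $H>0$ has a neighbourhood in $\cG$ which is the union of an even number of arcs issuing from $u$. Apart from $u$, these arcs are disjoint and contained in $\cR$.
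\end{pro}

\begin{proof}
A diffeomorphism $\phi$ of $S$ with $u\circ\phi=u$ is an isometry of a negatively curved metric. It is homotopic to the identity, because $u$ is a homotopy equivalence. Hence it is the identity. The space of immersions modulo diffeomorphisms is Hausdorff, and near an immersion with trivial stabilizer the small normal graphs $\exp_u(fN)$ form a chart \cite{CMM}. These graphs are Alexandrov embedded from below, as one sees by moving $\partial U$ in a collar.

Consequently, near $u$ the space $\cM$ is the zero set of
\[
\Phi:\mathrm C^{2,\alpha}(S)\times\R\to\mathrm C^{0,\alpha}(S),\qquad\Phi(f,H)=\mathcal H(f)-H,
\]
where $\mathcal H(f)$ is the mean curvature of the graph of $f$. The map $\Phi$ is real analytic for small $f$, and $D_f\Phi$ is Fredholm of index zero. At a zero of $\Phi$, the operator $D_f\Phi$ is invertible exactly when the corresponding immersion is nondegenerate. By elliptic regularity, the $\mathrm C^{2,\alpha}$ and $\mathrm C^\infty$ topologies agree on the zero set.

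If $u$ is nondegenerate, the implicit function theorem gives two arcs. Otherwise, let $m\geq1$ be the dimension of the kernel of its Jacobi operator. The Lyapunov--Schmidt reduction identifies the germ of $\cM$ at $u$ with
\[
V=\{(\xi,H)\in\R^m\times\R:\ B(\xi,H)=0\},
\]
where $B$ is real analytic with values in $\R^m$. The degenerate immersions correspond to $V'=V\cap\{\det\partial_\xi B=0\}$. Near a point of $V\setminus V'$, the set $V$ is a one-dimensional manifold.

Let $W$ be an irreducible component of $V$. If $\dim W\geq2$, its regular points of top dimension lie in $V'$. Then $W\cap V'$ has the same dimension as $W$, and so $W\subset V'$. If $\dim W=1$ and $W\not\subset V'$, then $W$ meets $V'$ only at $u$. It follows that the germ of $\cG$, which is the closure of $V\setminus V'$, is the union of the one-dimensional components not contained in $V'$. Each of them contributes two arcs, and distinct components meet only at $u$.
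\end{proof}

\begin{thebibliography}{CMM}

\bibitem[Ah]{Ah} L. V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem[Br]{Br} W. Breslin, \emph{Principal curvatures of fibers and Heegaard surfaces}, Pacific J. Math. \textbf{250} (2011), 61--66.

\bibitem[BT]{BT} B. Buffoni and J. Toland, \emph{Analytic theory of global bifurcation}, Princeton University Press, 2003.

\bibitem[CMM]{CMM} V. Cervera, F. Mascar\'o and P. W. Michor, \emph{The action of the diffeomorphism group on the space of immersions}, Differential Geom. Appl. \textbf{1} (1991), 391--401.

\bibitem[CMS]{CMS} D. Choudhury, F. Mazzoli and A. Seppi, \emph{Quasi-Fuchsian manifolds close to the Fuchsian locus are foliated by constant mean curvature surfaces}, arXiv:2204.05736.

\bibitem[Co]{Co} B. Coskunuzer, \emph{Embedded $H$-planes in hyperbolic $3$-space}, arXiv:1705.02951.

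\bibitem[Da]{Da} E. N. Dancer, \emph{Global structure of the solutions of non-linear real analytic eigenvalue problems}, Proc. London Math. Soc. (3) \textbf{27} (1973), 747--765.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[GLP]{GLP} M. A. M. Guaraco, V. Lima and F. Vargas Pallete, \emph{Mean curvature flow in homology and foliations of hyperbolic $3$-manifolds}, preprint, 2021.

\bibitem[GOR]{GOR} R. D. Gulliver, R. Osserman and H. L. Royden, \emph{A theory of branched immersions of surfaces}, Amer. J. Math. \textbf{95} (1973), 750--812.

\bibitem[HaW]{HaW} P. Hartman and A. Wintner, \emph{On the local behavior of solutions of non-parabolic partial differential equations}, Amer. J. Math. \textbf{75} (1953), 449--476.

\bibitem[HLZ]{HLZ} Z. Huang, L. Lin and Z. Zhang, \emph{Modified mean curvature flow and CMC foliation conjecture in almost Fuchsian manifolds}, arXiv:2311.04298.

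\bibitem[HL]{HL} Z. Huang and B. Lowe, \emph{Beyond almost Fuchsian space}, arXiv:2104.11284.

\bibitem[HW]{HW} Z. Huang and B. Wang, \emph{On almost-Fuchsian manifolds}, arXiv:0907.2899.

\bibitem[JK]{JK} J. Jost and H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. \textbf{40} (1982), 27--77.

\bibitem[MP]{MP} R. Mazzeo and F. Pacard, \emph{Constant curvature foliations in asymptotically hyperbolic spaces}, Rev. Mat. Iberoam. \textbf{27} (2011), 303--333.

\bibitem[Mo]{Mo} L. Modica, \emph{A gradient bound and a Liouville theorem for nonlinear Poisson equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 679--684.

\bibitem[Mu]{Mu} D. Mumford, \emph{A remark on Mahler's compactness theorem}, Proc. Amer. Math. Soc. \textbf{28} (1971), 289--294.

\bibitem[Na]{Na} R. Narasimhan, \emph{Introduction to the theory of analytic spaces}, Lecture Notes in Math. 25, Springer, 1966.

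\bibitem[Qu]{Qu} K. Quinn, \emph{Asymptotically Poincar\'e surfaces in quasi-Fuchsian manifolds}, arXiv:1811.08828.

\bibitem[TT]{TT} F. Tomi and A. J. Tromba, \emph{Extreme curves bound embedded minimal surfaces of the type of the disc}, Math. Z. \textbf{158} (1978), 137--145.

\bibitem[Uh]{Uh} K. K. Uhlenbeck, \emph{Closed minimal surfaces in hyperbolic $3$-manifolds}, in Seminar on minimal submanifolds, Ann. of Math. Stud. 103, Princeton University Press, 1983, 147--168.

\bibitem[Wa]{Wa} B. Wang, \emph{Foliations for quasi-Fuchsian $3$-manifolds}, arXiv:0809.4057.

\bibitem[Wh]{Wh} B. White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. \textbf{40} (1991), 161--200.

\end{thebibliography}

\end{document}
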